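\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\real{\mathbb{R}}
\def\one{\mathbf{1}}
\def\hC{\widehat C}
\def\mY{\mathcal{Y}}
\def\mU{\mathcal{U}}
\def\mT{\mathcal{T}}
\def\Leb{\operatorname{Leb}}
\allowdisplaybreaks
\title{Rank-Localized Prediction:\\ Distribution-Free Coverage Conditional on the Rank of the Test Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
An informative prediction set cannot have distribution-free coverage conditional on the value of a continuous feature. We show that it can have such coverage conditional on the feature's rank among the $n+1$ samples. Our sets have coverage between $\alpha$ and $\alpha+\eta$ at every rank, for every sample size and every i.i.d.\ distribution. They converge to the conditional oracle without any smoothness in the features. The minimax excess length under this guarantee has order $\min\{1,\sqrt{\log(n/\eta)/n}\}$, and our sets attain it. Under exchangeability alone, only trivial sets have the guarantee. We also show that one set can be valid at the non-extreme ranks of each of $p$ features, at vanishing cost, exactly when $\log p=o(\sqrt n)$. The same idea gives finite-sample coverage under arbitrary drift when samples arrive as a Poisson process.
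\end{abstract}

\section{Introduction}
Let $Z_i=(X_i,Y_i)\in\real^p\times\mY$, $i=1,\ldots,N$, be i.i.d.\ from an unknown distribution $P$, where $N=n+1$. From the calibration samples $Z_1,\ldots,Z_n$ and the test feature $X_N$, conformal prediction (CP) builds a set $\hC$ with
\begin{equation}\label{eq:marginal}
\bP(Y_N\in\hC)\geq\alpha\quad\mbox{for every }P,
\end{equation}
where $\alpha\in(0,1)$ is the target coverage \citep{vgs}. This is an average over test samples, and a user would prefer
\begin{equation}\label{eq:conditional}
\bP(Y_N\in\hC\mid X_N)\geq\alpha\quad\mbox{for every }P.
\end{equation}
For nonatomic features, only uninformative sets satisfy (\ref{eq:conditional}) \citep{vovk12,lw,limits}.

Much work explores the ground between these two goals. The localized conformal prediction of \citet{guan} gives more weight to samples near $X_N$. It keeps (\ref{eq:marginal}) and approaches (\ref{eq:conditional}) for smooth distributions. Recent papers bound the conditional error of local methods under regularity conditions \citep{conrad,min,bugni}. Without such conditions, one can have coverage given a group or under a linear class of shifts \citep{vgs,limits,gcc}, given a random localization center \citep{hb}, or given a selection event \citep{jr}. These constructions are informative when many calibration samples could have taken the place of the test sample.

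We study a guarantee for which no calibration sample can take that place. Order the $N$ samples by an index $T(X_i)\in\real$, such as a feature, a fitted risk score, or the position on a space-filling curve. Let $R$ be the rank of the test sample. We ask for \emph{rank-conditional coverage} with tolerance $\eta$:
\begin{equation}\label{eq:goal}
\alpha\leq\bP(Y_N\in\hC\mid R=r)\leq\alpha+\eta\quad\mbox{for every }r=1,\ldots,N\mbox{ and every }P.
\end{equation}
The name is borrowed from \citet{ms}, who study confidence intervals for ranked parameter estimates. The rank separates the test sample from all other samples. If $T$ is injective, then for any fixed $P$ the rank determines $X_N$ in the limit. The reference set of \citet{jr} for the event $R=r$ is empty, and we will see that under exchangeability (\ref{eq:goal}) is as hopeless as (\ref{eq:conditional}).

Independence changes the answer. The rank of a sample depends on how many distant samples fall below it, and this count is noisy. Consequently, the law of a block of consecutive samples is an extremely smooth function of its starting rank, however rough $P$ is. We place a block at random around the test sample and balance its coverage errors against polynomials in the rank. The smoothness then turns balance within the block into coverage at a single rank. We call the method rank-localized prediction (RLP).

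For an example, let $\alpha=0.9$ and $T(X)=X\sim\operatorname{Unif}(0,1)$. Suppose that the conformal score is uniform on $[1,2]$ when $0.5<X<0.55$, and uniform on $[0,1]$ otherwise. The CP threshold tends to $18/19$, so its coverage given $R=\lfloor0.52N\rfloor$ tends to zero. RLP has coverage at least $0.9$ at every rank, whatever the location and width of the noisy region.

Our contributions are the following.
\begin{itemize}
\item RLP satisfies (\ref{eq:goal}) for any $\eta>0$. It converges to the oracle for (\ref{eq:conditional}) whenever the score has continuous conditional distributions, even when $\eta$ is as small as $e^{-o(n)}$.
\item The optimal excess length under (\ref{eq:goal}), over all procedures, has order $\min\{1,\sqrt{\log(N/\eta)/N}\}$ for the whole range $0\leq\eta\leq1$.
\item One set can be valid for $e^{o(\sqrt n)}$ orderings at once, and this number is sharp. In fixed dimension, all linear projections can be included.
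\item Ordering by arrival time gives coverage under arbitrary drift, with no error term.
\end{itemize}
For marginal validity, CP is universal under exchangeability \citep{vgs,tbr}. \citet{vovk25} shows that independence allows only limited gains over CP, and notes that it is unclear whether the difference can be usefully exploited. For (\ref{eq:goal}), it is the difference between trivial sets and oracle sets. Proofs are in the appendices.

\section{RLP: Conditioning on the rank of the test sample}
\subsection{Notations}
The response space $\mY$ is standard Borel. The index $T(x)$ and a real score $V(x,y)$ are fixed measurable functions, which may have been learned from separate data. Ties in $T$ are broken by independent uniform variables. Write $Z_{[1]},\ldots,Z_{[N]}$ for the sorted samples. The rank $R$ is uniform and independent of this sequence. Let $m_r=\min(r,N+1-r)$. The symbols $U_{(1)}<\cdots<U_{(N)}$ denote uniform order statistics.

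\subsection{RLP and its finite-sample guarantee}
RLP has three parameters: a level $\tau\in(0,1)$, an integer $D\geq1$, and a bandwidth $0<h\leq\sqrt{DN}/10$. Let $L_r$ be the largest number of the form $2^k$, $k\in\mathbb Z$, not exceeding $h\sqrt{m_r/N}$. Call $r$ \emph{regular} if $L_r\geq D$. For a regular rank, $L_r^2\leq Dm_r/100\leq L_rm_r/100$, so
\begin{equation}\label{eq:small}
L_r\leq m_r/100.
\end{equation}

Consider a block of $2L$ samples with scores $V_1,\ldots,V_{2L}$. Let $\hat F$ be the empirical distribution function of the last $L$ scores. Define $\hat u$ as the solution, of least Euclidean norm, of
\begin{equation}\label{eq:lp}
\min_{u\in\mU}\sum_{j=1}^L\hat F(V_j)u_j,\qquad
\mU=\Big\{u\in[0,1]^L:\ \sum_{j=1}^Lj^k(u_j-\tau)=0\mbox{ for }0\leq k<D\Big\}.
\end{equation}
The constant vector $\tau$ is always feasible. We read $\hat u_j$ as the probability of covering sample $j$. Given $R=r$, RLP proceeds as follows.
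\begin{enumerate}
\item If $r$ is not regular, return $\mY$ with probability $\tau$ and $\emptyset$ otherwise.
\item Otherwise let $L=L_r$. Draw $J$ uniformly from $\{1,\ldots,L\}$ and $\omega$ uniformly from $[0,1]$. Take the block with ranks $r-J+1,\ldots,r-J+2L$, in which the test sample has position $J$.
\item Return $\hC=\{y:\hat u_J\geq\omega\}$, where $\hat u$ is computed with $V_J=V(X_N,y)$.
\end{enumerate}
The random placement follows the idea of \citet{hb}. Program (\ref{eq:lp}) defines regression rank scores \citep{gj}, and their randomized thresholding is due to \citet{gcc}.

Raising one cost in (\ref{eq:lp}) cannot raise the corresponding coordinate of the solution, as one sees by adding the two optimality inequalities. Hence $\hC$ is a strict or weak sublevel set of the score. It can be found by bisection over the $L+1$ possible values of $\hat F$.

\begin{theorem}\label{thm:valid}
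For every $n$, every $P$ and every $r\in\{1,\ldots,N\}$, RLP satisfies
\[
\big|\bP(Y_N\in\hC\mid R=r)-\tau\big|\leq\Big(\frac{4eh^2}{DN}\Big)^{D/2}\leq e^{-D}.
\]
\end{theorem}

To see why, let $v_j(a)$ be the mean of $\hat u_j-\tau$ for the block that starts after rank $a$. The coverage error at rank $r$ is the average of $v_j(r-j)$ over $j$. For each $a$, the vector $v(a)$ is orthogonal to the polynomials of degree below $D$. If $v(a)$ were itself such a polynomial in $a$, the average would vanish. Lemma \ref{lem:smooth} shows that this is very nearly so for every $P$.

\begin{corollary}\label{cor:valid}
For $0<\eta\leq1-\alpha$, RLP with $\tau=\alpha+\eta/2$ and $D=\lceil\log(2/\eta)\rceil$ satisfies (\ref{eq:goal}), and hence (\ref{eq:marginal}).
\end{corollary}

No informative procedure can have this guarantee under exchangeability alone.

\begin{proposition}\label{prop:exch}
Suppose that a procedure has $\bP(Y_N\in\hC\mid R=r)\geq\alpha$ for every $r$ and every exchangeable law. Then $\bP(y\in\hC)\geq\alpha$ for every $y\in\mY$, under every i.i.d.\ law with $T(X)$ nonatomic. In particular, $\bE\Leb(\hC)=\infty$ when $\mY=\real$.
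\end{proposition}

\section{Local behavior and optimality of RLP}
\subsection{Convergence to the conditional oracle}
Let $F_x$ be the distribution function of the score given $X=x$. Let $\kappa$ be the probability of $Y_N\in\hC$ given $X_N$, the calibration samples and all auxiliary randomness. When $F_x$ is continuous, the oracle for (\ref{eq:conditional}) is $C^*(x)=\{y:F_x(V(x,y))\leq\alpha\}$. The sets $\hC$ and $C^*(X_N)$ are nested, so
\[
\bP\{Y_N\in\hC\,\triangle\,C^*(X_N)\}=\bE|\kappa-\alpha|.
\]

\begin{theorem}\label{thm:local}
Suppose that every $F_x$ is continuous.
\begin{itemize}
\item[(i)] If $F_x$ does not depend on $x$, then $\bE(\kappa-\tau)^2\leq AD/h$ for a universal constant $A$.
\item[(ii)] If $T$ is injective, $D/h\to0$, $h/N\to0$ and $\tau\to\alpha$, then $\bE(\kappa-\alpha)^2\to0$.
\item[(iii)] Let $X\in[0,1)^p$, and let $T$ interleave the binary digits of the coordinates. Suppose that $\|F_x-F_{x'}\|_\infty\leq M\|x-x'\|_\infty^\beta$ with $0<\beta\leq1$ and $2\beta<p$. Then
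\[
\bE(\kappa-\tau)^2\leq A_{M,\beta,p}\big\{D/h+(h/N)^{2\beta/p}\big\}.
\]
\end{itemize}
\end{theorem}

Part (ii) applies to Corollary \ref{cor:valid} with $h=\sqrt{DN}/10$ whenever $\eta\to0$ and $\log(1/\eta)=o(n)$. In part (iii), take $h=N^{2\beta/(2\beta+p)}$ and a large constant $D$. The mean squared conditional coverage error then has the usual nonparametric order $N^{-2\beta/(2\beta+p)}$, with no condition on the feature distribution. At the same time, the error in Theorem \ref{thm:valid} is below any prescribed negative power of $N$, whether or not the smoothness assumption is true.

\subsection{The optimal excess length}
We now compare RLP with all procedures. Take $p=1$, $T(x)=x$ and $\mY=[-1,1]$. Fix a positive, symmetric, continuously differentiable density $f$ on $\mY$ with $f'<0$ on $(0,1]$, such as a truncated normal. Let $\lambda(u)$ be the length of the central interval of probability $u$. Define
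\[
\mathcal E_n(\eta)=\inf_{\hC}\ \sup_{P_X}\ \big\{\bE_{P_X\times f}\Leb(\hC)-\lambda(\alpha)\big\}.
\]
The infimum is over all measurable, possibly randomized procedures satisfying (\ref{eq:goal}). They may know $f$, use the numerical values of the features, and return sets of any shape. There is nothing to estimate under $P_X\times f$, so $\mathcal E_n(\eta)$ measures the cost of the guarantee itself.

\begin{theorem}\label{thm:minimax}
There are positive constants $c$, $A$ and $n_0$, depending only on $\alpha$ and $f$, such that for all $n\geq n_0$ and $0\leq\eta\leq1$,
\[
c\min\Big\{1,\sqrt{\frac{\log(N/\eta)}{N}}\Big\}\leq\mathcal E_n(\eta)\leq A\min\Big\{1,\sqrt{\frac{\log(N/\eta)}{N}}\Big\}.
\]
For $\eta>0$, RLP with $V(x,y)=|y|$ attains the upper bound without knowing $f$.
\end{theorem}

The case $\eta=1$ is the one-sided guarantee, whose cost has order $\sqrt{\log n/n}$. The logarithm is necessary. Forbidding overcoverage by more than $n^{-100}$ changes only the constant. Oracle length is attainable if and only if $\log(1/\eta)=o(n)$.

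\section{Many orderings at once}
A user may want validity given the rank of each feature, without choosing one ordering. Let $\mT$ be a family of indices that induces at most $\Gamma$ weak orderings on any $N$ points. For the coordinates we can take $\Gamma=p$. For all linear projections, or all Euclidean distances to a center, we can take $\Gamma=N^{2p}$, by counting the faces of an arrangement of $\binom N2$ hyperplanes. Use the same tie-breakers for all $T\in\mT$, and let $R_T$ be the test rank under $T$.

Start from a fixed pilot band $C_0(x)$, with conditional miscoverage $\pi(x)=P\{Y\notin C_0(x)\mid X=x\}$. Fix $0<\gamma<(1-\alpha)/2$ and put $K=\gamma^{-1}\log(\Gamma N)$. Let $B$ consist of the last $\lceil N/2\rceil$ sample labels, including $N$. Call $S\subseteq B$ \emph{sparse} if
\begin{equation}\label{eq:sparse}
|S\cap I|\leq(1-\alpha-\gamma)|I|+K
\end{equation}
for every $I\subseteq B$ that is consecutive in the ordering of $B$ by some $T\in\mT$. Among the samples in $B$ that the pilot misses, let $\hat S$ be a largest sparse subset, chosen uniformly if there are several. To predict, compute $\hat S$ as though the pilot missed the test sample. Return $\hC=C_0(X_N)$ if $N\in\hat S$, and $\hC=\mY$ otherwise.

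\begin{theorem}\label{thm:many}
There is a universal constant $A$ such that, for every $P$, every pilot and every $T\in\mT$,
\[
\bP(Y_N\in\hC\mid R_T=r)\geq\alpha\quad\mbox{whenever }m_r\geq m_*:=A\gamma^{-4}\log^2(\Gamma N).
\]
Moreover,
\[
\bP\{Y_N\in\hC\setminus C_0(X_N)\}=\bE\big[\pi(X_N)\one\{\hC\neq C_0(X_N)\}\big]\leq\bE\{\pi(X_N)-(1-\alpha)\}_++2\gamma+1/N.
\]
\end{theorem}

Suppose that $\log\Gamma=o(\sqrt n)$, and take $\gamma^4=\log(\Gamma N)/\sqrt N$. Then $m_*=o(N)$. If the pilots satisfy $\pi(X_N)\to1-\alpha$ in probability, the procedure leaves them unchanged with probability tending to one. The extreme ranks can be included by returning $\mY$ whenever some $m_{R_T}<m_*$. For a finite family, this has probability at most $2|\mT|m_*/N$.

Part (i) below shows that the condition on $\Gamma$ is sharp. Part (ii) shows that the ranks must be conditioned on one at a time.

\begin{proposition}\label{prop:limits}
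Under $P_0$, let $X$ be uniform on $[0,1]^p$ and independent of $Y$, and let $P_0(Y\in C^*)=\alpha$. Write $R_j$ for the test rank in coordinate $j$. Suppose that a sequence of procedures satisfies one of the following.
\begin{itemize}
\item[(i)] $\log p\geq\delta\sqrt N$ for a fixed $\delta>0$, and $\bP(Y_N\in\hC\mid R_j=\lfloor N/2\rfloor)\geq\alpha$ for all $j$ and all $P$.
\item[(ii)] $p=2$, and $\bP(Y_N\in\hC\mid R_1,R_2)\geq\alpha$ for all $P$.
\end{itemize}
Then $\liminf_n\bP_0(Y_N\in\hC\setminus C^*)>0$.
\end{proposition}

\section{Ordering by arrival time}
In this section the data are not i.i.d. Samples arrive at the points $t_1<t_2<\cdots$ of a Poisson process with an unknown, continuous and unbounded cumulative intensity. Given the times, they are independent with $Z_i\sim P_{t_i}$, where $t\mapsto P_t$ is an arbitrary measurable family. Standard guarantees under drift carry a total variation error term \citep{beyond} or hold as a long-run average \citep{aci}. We seek coverage for the $N$th arrival, for each $N$, using only earlier responses.

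Let $L=\lceil N^{1/3}\rceil$ and $k=\min\{L,\lceil L(\alpha+L/\sqrt N)\rceil\}$. For a block of scores $V_1,\ldots,V_L$ and independent uniform variables $\zeta_j$, define in turn
\begin{equation}\label{eq:online}
W_j=\frac{\#\{i<j:V_i<V_j\}+\zeta_j}{j},\qquad
\tau_j=\frac{k-\sum_{i<j}u_i}{L-j+1},\qquad u_j=\one\{W_j\leq\tau_j\}.
\end{equation}
This is classical sequential sampling without replacement, driven by conformal ranks. Draw $J$ uniformly from $\{1,\ldots,L\}$, start the block at arrival $N-J+1$, and return $\hC=\{y:u_J=1\mbox{ when }V_J=V(X_N,y)\}$.

\begin{theorem}\label{thm:drift}
For every $N$, every intensity and every drift, $\bP(Y_N\in\hC)\geq\alpha$. If there is no drift and the score has a continuous law, the coverage $\bar\kappa$ given the past and the auxiliary randomness satisfies $\bE(\bar\kappa-\alpha)^2=O(N^{-1/3}\log N)$.
\end{theorem}

The benefit of predicting at a random time is known from the work of \citet{drucker}, where the forecaster chooses the time. Here the arrival to be predicted is prescribed. The probability averages over arrival times and is not conditional on the calendar time $t_N$.

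\section{Discussion}
Conditioning on the value of a feature and conditioning on its rank lead to very different theories. The two are compatible because, given its rank, the test sample still ranges over a region whose probability is typically of order $n^{-1/2}$. RLP makes no finite-sample promise at a fixed feature value, and no informative method could.

Several matters remain open. Our constants are conservative, so the stated tuning is useful only for large samples, and we have not studied numerical performance. The procedures are randomized, and deterministic versions would be desirable. We also do not claim that the rate in Theorem \ref{thm:drift} is optimal.

\appendix
\section{Supplemental lemmas}
Lemma \ref{lem:smooth} gives validity, Lemmas \ref{lem:lp} and \ref{lem:block} give efficiency, and Lemma \ref{lem:peak} supplies the perturbation for the lower bound. We prove the main results in Appendix \ref{app:main} and the lemmas in Appendix \ref{app:lemmas}.

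We use a standard representation throughout. If $G$ is the distribution function of $T(X)$ and $\xi$ is the tie-breaker, then $U=(1-\xi)G(T(X)-)+\xi G(T(X))$ is uniform. Sorting by $U$ almost surely gives our ordering. Given the $U_{(s)}$, the $Z_{[s]}$ are independent with laws $P(\cdot\mid U=U_{(s)})$. Write $\Delta g(a)=g(a+1)-g(a)$ and $(s)_i=s(s+1)\cdots(s+i-1)$.

\begin{lemma}\label{lem:smooth}
Let $\psi$ be measurable with $|\psi|\leq1$, and let $g(a)=\bE\psi(Z_{[a+1]},\ldots,Z_{[a+b]})$. For every $P$ and $0\leq a\leq N-b-k$,
\[
|\Delta^kg(a)|\leq\sqrt{k!}\,\Big(\frac1{a+1}+\frac1{N-b-a-k+1}\Big)^{k/2}.
\]
\end{lemma}

\begin{lemma}\label{lem:lp}
If $W_1,\ldots,W_L$ are independent and uniform on $[0,1]$, and $D\leq L$, then
\[
\bE\min_{u\in\mU}\sum_j(u_j-\tau)W_j\leq-L\tau(1-\tau)/2+D.
\]
\end{lemma}

\begin{lemma}\label{lem:block}
Let $V_1,\ldots,V_{2L}$ be independent with continuous distribution functions $F_1,\ldots,F_{2L}$, let $D\leq L$, and let $\omega$ be an independent uniform variable. Put $Q_j=\bP\{\hat u_j\geq\omega\mid\omega,(V_i)_{i\neq j}\}$. Then
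\[
\frac1L\sum_{j=1}^L\bE(Q_j-\tau)^2\leq\frac{262D}{L}+\frac{16}{L^2}\sum_{j\leq L<i}\|F_j-F_i\|_\infty^2.
\]
\end{lemma}

\begin{lemma}\label{lem:peak}
Let $1\leq r\leq N$, and let $k\leq N/2$ be a positive odd integer. There is a polynomial $\phi_0$ on $[0,1]$ such that the vector $q_s=\bE\phi_0(U_{(s)})$, $1\leq s\leq N$, satisfies
\[
q_r=1,\qquad\|q\|^2\leq5N/k,\qquad\sqrt N\|\phi_0\|_2\leq e^{k^2/N}\|q\|,\qquad\|\phi_0\|_\infty\leq k\|\phi_0\|_2.
\]
Here $\|q\|$ is the Euclidean norm.
\end{lemma}

\section{Proofs of the propositions and theorems}\label{app:main}
\subsection{Proof of Proposition \ref{prop:exch}}
Fix $z_1,\ldots,z_n$ and $(x,y)$ with distinct indices, and let $r$ be the rank of $x$. Under a uniform permutation of these $N$ points, the event $R=r$ forces $Z_N=(x,y)$. Thus the procedure includes $y$ with probability at least $\alpha$ when it is given $x$ and the points $z_1,\ldots,z_n$ in random order. Integrate over $z_1,\ldots,z_n,x$, and then over $y$. \qed

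\subsection{Proof of Proposition \ref{prop:limits}}
Let $e(y)=\alpha-\one\{y\in C^*\}$, $\sigma^2=\alpha(1-\alpha)$ and $E=\{Y_N\in\hC\setminus C^*\}$.

\emph{Part (i).} Let $r=\lfloor N/2\rfloor$, let $I$ be the interval of length $\delta/(2\sqrt N)$ centered at $1/2$, and put $g=\one_I-|I|$. Let $P_j$ have density $1+g(x_j)e(y)$ with respect to $P_0$. It has the same marginal laws of $X$ and of $Y$ as $P_0$. Hence
\[
\bP_j(Y_N\in C^*\mid R_j=r)=\alpha-\sigma^2\bE g(U_{(r)}).
\]
By asymptotic normality of the median, $\bE g(U_{(r)})$ has a positive limit. Validity gives $\bP_j(E\mid R_j=r)\geq c>0$ for all $j$ and all large $N$.

The likelihood ratio of $\bP_j(\cdot\mid R_j=r)$ to $\bP_0$ is $\Lambda_j=N\one\{R_j=r\}\prod_i\{1+g(X_{ij})e(Y_i)\}$. It satisfies $\bE_0\Lambda_j^2\leq N^2e^{N|I|}=o(p)$. Under $\bP_0$ and given all responses, the $\Lambda_j$ are i.i.d.\ with mean $N\bP_1(R_1=r\mid Y_{1:N})$.

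We bound this mean. Under $\bP_1$ and given the responses, the $X_{i1}$ are independent with densities $f_i$ between $c_0=\min(\alpha,1-\alpha)$ and $2$. Let $S(x)$ count the calibration samples with $X_{i1}\leq x$, and let $S_{-i}$ omit sample $i$. Under this conditional law,
\[
\frac{d}{dx}\bP\{S(x)\geq r\}=\sum_{i\leq n}f_i(x)\bP\{S_{-i}(x)=r-1\}\geq c_0(N-r)\bP\{S(x)=r-1\}.
\]
The mean is therefore at most $2N\int_0^1\bP\{S(x)=r-1\}\,dx\leq4/c_0$. So $\bar\Lambda=p^{-1}\sum_j\Lambda_j$ has $\bE_0\bar\Lambda^2\leq16/c_0^2+o(1)$. The claim follows from $c^2\leq(\bE_0\bar\Lambda\one_E)^2\leq\bE_0\bar\Lambda^2\,\bP_0(E)$.

\emph{Part (ii).} Condition throughout on $(R_1,R_2)=(r_1,r_2)$. Let $I_j=\{x\in[0,1]:|x-r_j/(N+1)|\leq N^{-1/2}\}$, and let $M$ count the samples in $I_1\times I_2$. The two coordinate sequences remain independent. Since $\operatorname{Var}U_{(r)}\leq1/(4N)$, the test feature lies in $I_1\times I_2$ with probability at least $(3/4)^2>1/2$. The count in $I_j$ is independent of $R_j$, so each calibration sample has its $j$th coordinate in $I_j$ with probability at most $2\sqrt N/n$. Thus $\bE M\leq1+4N/n\leq9$.

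Let $P_1$ have density $1+\one_{I_1\times I_2}(x)e(y)$. It has the same feature law as $P_0$, and the likelihood ratio of the sample is at most $2^M$. Validity gives, for any $k\geq1$,
\[
\sigma^2/2\leq\bP_1(E)\leq2^k\bP_0(E)+9/k.
\]
Take $k=\lceil36/\sigma^2\rceil$ and average over $(r_1,r_2)$. \qed

\subsection{Proof of Theorem \ref{thm:valid}}
At a rank that is not regular, the coverage is $\tau$. Let $r$ be regular, and write $L=L_r$ and $m=m_r$. By (\ref{eq:small}), all blocks used at rank $r$ lie inside $\{1,\ldots,N\}$. Let $v_j(a)=\bE\hat u_j-\tau$ for the block $Z_{[a+1]},\ldots,Z_{[a+2L]}$. Since $R$ is independent of the sorted samples,
\[
\bP(Y_N\in\hC\mid R=r)-\tau=\frac1L\sum_{j=1}^Lv_j(r-j).
\]
Put $a_0=r-L$. Newton's formula with remainder gives
\[
v_j(r-j)=\sum_{k<D}\binom{L-j}{k}\Delta^kv_j(a_0)+\sum_{i=0}^{L-j-D}\binom{L-j-1-i}{D-1}\Delta^Dv_j(a_0+i).
\]
Every vector $v(a)$ is orthogonal to the polynomials in $j$ of degree below $D$, and hence so is $\Delta^kv(a_0)$. Since $\binom{L-j}{k}$ is such a polynomial, the first sum vanishes when summed over $j$.

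The coefficients in the second sum add to $\binom{L-j}{D}\leq L^D/D!$. The arguments $a=a_0+i$ satisfy $a\geq r-L$ and $a+D\leq r-1$. By (\ref{eq:small}), both $a+1$ and $N-2L-a-D+1$ are at least $m/2$. Lemma \ref{lem:smooth} now bounds the coverage error by
\[
\frac{L^D}{D!}\sqrt{D!}\,\Big(\frac4m\Big)^{D/2}\leq\Big(\frac{4eL^2}{Dm}\Big)^{D/2}\leq\Big(\frac{4eh^2}{DN}\Big)^{D/2}.
\]
Finally, $4e/100<e^{-2}$. \qed

\subsection{Proof of Theorem \ref{thm:local}}
Let $\mathcal B$ be the set of pairs $(a,L)=(r-j,L_r)$ with $r$ regular and $1\leq j\leq L_r$. Given $R=r$ and $J=j$, the variable $\kappa$ is the quantity $Q_j$ of Lemma \ref{lem:block} for that block, conditional on all features and tie-breakers. Each triple $(a,L,j)$ comes from at most one rank. Therefore
\[
\bE(\kappa-\tau)^2\leq\frac{\#\{r\mbox{ not regular}\}}N+\frac1N\sum_{(a,L)\in\mathcal B}\frac{262D}L+16H,
\]
where
\[
H=\frac1N\sum_{s,t}w_{st}\bE\|F_{X_{[s]}}-F_{X_{[t]}}\|_\infty^2,\qquad
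w_{st}=\sum_{(a,L)\in\mathcal B}\frac{\one\{a<s\leq a+L<t\leq a+2L\}}{L^2}.
\]
A rank that is not regular has $m_r<4D^2N/h^2$. So the first term is at most $\min(1,8D^2/h^2)\leq3D/h$. A rank with $L_r=L$ has $m_r<4L^2N/h^2$, so by (\ref{eq:small}) at most $12L^2N/h^2$ blocks have parameter $L$. Summing over the powers of two $L\leq h$ gives
\begin{equation}\label{eq:master}
\bE(\kappa-\tau)^2\leq AD/h+16H.
\end{equation}
This proves (i).

If $s$ lies in a block used at rank $r$, then $|m_s-m_r|\leq m_r/50$ by (\ref{eq:small}). Hence at most two values of $L$ contribute to any row or column of $w$, and all row and column sums are at most $2$. Also, $w_{st}=0$ unless $0<t-s<2h$. It follows that, if the ranks are cut into at most $K$ consecutive runs, the pairs in different runs have total weight at most $4hK$.

\emph{Part (ii).} An injective Borel map has a Borel inverse. Thus $F_X$ is a bounded measurable function of $T(X)$, with values in the separable space $C[-\infty,\infty]$. Given $\varepsilon>0$, we can approximate it within $\varepsilon$ in expected norm by a function of $T(X)$ that is constant on each of $K<\infty$ intervals. Since $\|F_x-F_{x'}\|_\infty\leq1$, the weight bounds give $H\leq4\varepsilon+4hK/N$. Hence $H\to0$, and (\ref{eq:master}) applies.

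\emph{Part (iii).} The samples in each dyadic cube of side $2^{-k}$ form a consecutive run. Two points first separated at level $k$ are within distance $2^{1-k}$. As $2\beta<p$,
\[
H\leq M^2\sum_{k\geq1}2^{2\beta(1-k)}\min\{2,\,4h2^{kp}/N\}\leq A_{M,\beta,p}(h/N)^{2\beta/p}.
\]
Insert this in (\ref{eq:master}). \qed

\subsection{Proof of Theorem \ref{thm:minimax}}
We have $\lambda'=1/f(\lambda/2)$. So $\lambda''$ is continuous on $[0,1]$ and positive on $(0,1]$. Constants below depend only on $\alpha$ and $f$.

\emph{Upper bound.} Returning $\mY$ with probability $\alpha$ and $\emptyset$ otherwise shows that $\mathcal E_n(\eta)\leq2$. For $\eta>0$, apply Corollary \ref{cor:valid} with tolerance $\eta'=\min(\eta,1/N,1-\alpha)$ and $h=\sqrt{DN}/10$. Then $\Leb(\hC)=\lambda(\kappa)$ and $\alpha\leq\bE\kappa\leq\alpha+1/N$. Taylor's theorem and Theorem \ref{thm:local}(i) bound the excess length by $A\sqrt{D/N}$. Also $D\leq A\log(N/\eta)$.

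\emph{Lower bound.} Take a procedure satisfying (\ref{eq:goal}), with worst-case excess length $\mathcal E$. We may assume that it first permutes the calibration samples at random. Let $C^*$ be the central interval of probability $\alpha$. Put $\sigma=\sqrt{\alpha(1-\alpha)}$ and $e(y)=(\one\{y\in C^*\}-\alpha)/\sigma$. Under $f$, the function $e$ has mean $0$ and variance $1$, and $|e|\leq1/\sigma$.

\emph{Step 1: a fixed design.} Fix $x_1<\cdots<x_N$, attach independent responses $Y_1,\ldots,Y_N\sim f$, and treat sample $r$ as the test sample. Define
\[
G_r=\one\{Y_r\in\hC\}-\one\{Y_r\in C^*\},\qquad a_r(S)=\bE\Big[G_r\prod_{s\in S}e(Y_s)\Big],\quad S\subseteq\{1,\ldots,N\}.
\]
Let $d_r$ be the mean of $|G_r|$ given everything except $Y_r$. Apply Bessel's inequality to the conditional means of $G_r$ and of $G_re(Y_r)$ given the other responses. This yields
\[
\|a_r\|^2:=\sum_Sa_r(S)^2\leq(1+\sigma^{-2})\bE d_r^2.
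\]
Let $W=\lambda^{-1}(2|Y_r|)$, which is uniform. The excess length is $\bE[G_r/f(Y_r)]=\bE[G_r\lambda'(W)]$. We have $G_r(W-\alpha)\geq0$ and $|\lambda'(w)-\lambda'(\alpha)|\geq c|w-\alpha|$. Given everything except $Y_r$, the mean of $|G_r||W-\alpha|$ is at least $d_r^2/4$. Hence the excess length is at least
\begin{equation}\label{eq:length}
\lambda'(\alpha)a_r(\emptyset)+c\|a_r\|^2.
\end{equation}
If instead $Y_s$ has density $(1+\theta_se)f$ with $|\theta_s|\leq\sigma$, expanding the product shows that the coverage is
\begin{equation}\label{eq:expand}
\alpha+\sigma\theta_r+\sum_Sa_r(S)\prod_{s\in S}\theta_s.
\end{equation}

\emph{Step 2: removing the design.} We use a Ramsey reduction to order-invariant rules, as in \citet{msm}. The array $(a_r(S))_{r,S}$ lies in a fixed finite-dimensional cube. For each $K$, Ramsey's theorem gives integers $z_1<\cdots<z_K$ such that the arrays of all designs formed from $N$ of them are within $1/K$ of each other. Along a subsequence of $K$, these arrays converge to a single array, which we again denote by $a$.

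Let $\phi$ be continuous on $[0,1]$ with $|\phi|\leq\sigma$. Take $X=z_{\lceil KU\rceil}$ with $U$ uniform, and give $Y$ the density $\{1+\phi(i/K)e\}f$ when $X=z_i$. Ties have probability at most $N^2/K$. Letting $K\to\infty$ in (\ref{eq:goal}) and (\ref{eq:expand}) gives, for every $r$,
\begin{equation}\label{eq:limit}
0\leq\sigma\bE\phi(U_{(r)})+\sum_Sa_r(S)\,\bE\prod_{s\in S}\phi(U_{(s)})\leq\eta.
\end{equation}
The choice $\phi=0$ gives $0\leq a_r(\emptyset)\leq\eta$. For that choice, the average of (\ref{eq:length}) over $r$ is at most $\mathcal E$ in the limit. We can therefore fix $r$ such that $b=a_r(\emptyset)$ and $\nu=\|a_r\|$ satisfy
\begin{equation}\label{eq:budget}
0\leq b\leq\eta,\qquad b+\nu^2\leq A\mathcal E.
\end{equation}

\emph{Step 3: a perturbation.} Take $\phi_0$ and $q$ from Lemma \ref{lem:peak}, and put
\[
t=k^2/N,\qquad\theta=\sigma e^{-t},\qquad\rho=\frac{\theta}{\sqrt N\|\phi_0\|_2},\qquad\phi=-\rho\phi_0.
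\]
Then $N\|\phi\|_2^2=\theta^2\leq1$, $\|\phi\|_\infty\leq\sqrt t\,\theta\leq\sigma$, and $\rho\|q\|\geq\theta e^{-t}$. The terms of (\ref{eq:limit}) that are linear in $\phi$ add to at most $-\rho(\sigma-\nu\|q\|)$. By Cauchy--Schwarz, the terms with $|S|\geq2$ add to at most
\[
\nu\Big\{\bE\sum_{|S|\geq2}\prod_{s\in S}\phi(U_{(s)})^2\Big\}^{1/2}
=\nu\big\{(1+\|\phi\|_2^2)^N-1-N\|\phi\|_2^2\big\}^{1/2}\leq\nu\theta^2.
\]
The equality holds because the sum is symmetric in the uniform variables. Thus $\rho(\sigma-\nu\|q\|)\leq b+\nu\theta^2$. Dividing by $\rho\|q\|$ gives
\begin{equation}\label{eq:key}
\sigma\sqrt{k/(5N)}\leq2\nu+e^{2t}b/\sigma.
\end{equation}

\emph{Step 4: the degree.} Let $z=N/\eta$ and $\Lambda=\min(\log z,N)$. For large $N$, let $k$ be the largest odd integer not exceeding $\sqrt{N\Lambda}/10$. Suppose that $b+\nu^2\leq\sigma^2k/(80N)$. Then (\ref{eq:key}) gives $e^{2t}b\geq(\sigma^2/2)\sqrt{k/(5N)}$, which is impossible if $\eta=0$. If $\eta>0$, use $b\leq\eta^{1/4}(k/N)^{3/4}$, $t\leq(\log z)/100$ and $k/N\leq\sqrt{(\log z)/N}$ to obtain
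\[
\frac{\sigma^2}{2\sqrt5}\leq e^{2t}\eta^{1/4}(k/N)^{1/4}\leq z^{1/50-1/8}(\log z)^{1/8}.
\]
Since $z\geq N$, this fails for all large $N$, uniformly in $\eta$. Hence $b+\nu^2>\sigma^2k/(80N)$, and (\ref{eq:budget}) gives $\mathcal E\geq c\sqrt{\Lambda/N}$. \qed

\subsection{Proof of Theorem \ref{thm:many}}
In this proof $\hat S$ is computed from the true responses. Then $Y_N\notin\hC$ exactly when $N\in\hat S$, and the construction is symmetric in $B$.

\emph{Validity.} Fix $T$ and $r$, and let $U_i$ be the uniform variables for $T$. Put $u=r/(N+1)$ and $I=[u/2,(1+u)/2]$. Chebyshev's inequality gives $\bP(U_{(r)}\notin I)\leq4/m_r$.

Condition on the samples in $B$ with their tie-breakers, on $\hat S$, and on the labels and values of the other $U_i$ that fall in $I$. Let $M$ count the remaining samples. Each of them falls to the left of $I$ independently with probability $u$. For $i\in B$ with $U_i\in I$, the rank of sample $i$ is therefore $\rho_i+\operatorname{Bin}(M,u)$, where $\rho_i$ is fixed by the conditioning and increases with $U_i$. Put $w_i=\bP\{\operatorname{Bin}(M,u)=r-\rho_i\}$ for these $i$, and $w_i=0$ for the rest of $B$.

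The binomial law is unimodal, so each set $\{i:w_i>t\}$, $t>0$, is consecutive in the ordering of $B$. Integrating (\ref{eq:sparse}) over $t$ gives
\[
\sum_{i\in\hat S}w_i\leq(1-\alpha-\gamma)\sum_{i\in B}w_i+K\max_iw_i.
\]
We have $\bE\sum_iw_i\leq|B|/N$. The largest binomial probability is at most a constant times $\{(M+1)u(1-u)\}^{-1/2}$. Since $M\sim\operatorname{Bin}(N-|B|,1/2)$, we have $\bE(M+1)^{-1}\leq4/N$, and so $\bE\max_iw_i\leq A'/\sqrt{m_r}$. By symmetry in $B$,
\[
\bP(N\in\hat S\mid R_T=r)\leq\frac N{|B|}\bE\sum_{i\in\hat S}w_i+\frac4{m_r}\leq1-\alpha-\gamma+\frac{2A'K}{\sqrt{m_r}}+\frac4{m_r}.
\]
This is at most $1-\alpha$ when $m_r\geq m_*$ and $A$ is large enough.

\emph{Efficiency.} Retain each sample in $B$ that the pilot misses, independently with probability $\min\{1,(1-\alpha-2\gamma)/\pi(X_i)\}$. Given the features and tie-breakers, the indicators of the retained samples are independent with means at most $1-\alpha-2\gamma$. By Hoeffding's inequality, a constraint (\ref{eq:sparse}) with $|I|=s$ fails with probability at most $e^{-2(\gamma s+K)^2/s}\leq e^{-8\gamma K}$. There are at most $\Gamma N^2$ constraints. So with probability at least $1-1/N$ the retained set is sparse, and then $\hat S$ is at least as large.

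The expected fraction of $B$ that is missed by the pilot but lies outside $\hat S$ is thus at most $\bE\{\pi(X_N)-(1-\alpha-2\gamma)\}_++1/N$. By symmetry, this expected fraction equals $\bP\{Y_N\in\hC\setminus C_0(X_N)\}$. The identity in the theorem holds because $\hC$ is $C_0(X_N)$ or $\mY$ and is computed without $Y_N$. \qed

\subsection{Proof of Theorem \ref{thm:drift}}
Complete each block with later arrivals, which does not affect $u_J$. Since $0<W_j<1$ almost surely, induction in (\ref{eq:online}) gives $0\leq\tau_j\leq1$ and $\sum_ju_j=k$. If $k=L$, every response is covered. Otherwise $L<\sqrt N$.

Let $v_j(a)=\bE u_j$ for the block that starts after arrival $a$. After the time change to unit intensity, this block is a fixed function of a $\operatorname{Gamma}(a+1)$ variable $G$ and of independent variables whose law does not depend on $a$. The density ratio of $\operatorname{Gamma}(a+2)$ to $\operatorname{Gamma}(a+1)$ is $G/(a+1)$. Hence $|\Delta v_j(a)|\leq(a+1)^{-1/2}\leq\sqrt{2/N}$ for $a\geq N-L$, and
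\[
\bP(Y_N\in\hC)=\frac1L\sum_jv_j(N-j)\geq\frac1L\sum_jv_j(N-L)-\frac L2\sqrt{\frac2N}\geq\frac kL-\frac L{\sqrt N}\geq\alpha.
\]

Without drift and with continuous scores, the $W_j$ are independent and uniform. Then $u$ is the indicator of a uniform $k$-subset, and $\tau_j$ is the mean of its last $L-j+1$ entries. So $\bE(\tau_j-k/L)^2\leq1/(L-j+1)$.

Given $J=j$, the coverage $\bar\kappa$ is the $i$th order statistic of $j-1$ uniform variables, where $i=\lfloor j\tau_j-\zeta_j\rfloor+1$. The $0$th and $j$th order statistics are read as $0$ and $1$. The index $i$ depends only on ranks and auxiliary variables, so it is independent of the order statistics. Since $|i-j\tau_j|\leq1$, we get $\bE\{(\bar\kappa-\tau_j)^2\mid J=j\}\leq2/j$. Averaging over $j$ gives $\bE(\bar\kappa-\alpha)^2=O(L^{-1}\log L+L^2/N)$. \qed

\section{Proofs of the supplemental lemmas}\label{app:lemmas}
\subsection{Proof of Lemma \ref{lem:smooth}}
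Write the uniform order statistics as normalized partial sums of $N+1$ independent standard exponentials. The block depends on them only through the sum of the first $a+1$, the next $b-1$ individually, and the sum of the last $N-b-a+1$. Integrating out the middle terms gives
\[
g(a)=\bE\Psi(G_{a+1},G'_{N-b-a+1}),
\]
where $G_s$ and $G'_t$ are independent Gamma variables with shapes $s$ and $t$. The function $\Psi$ does not depend on $a$, and $|\Psi|\leq1$.

Put $s=a+1$ and $t=N-b-a-k+1$. A change of measure gives $\Delta^kg(a)=\bE[\Psi(G_s,G'_t)\,\Xi]$, where
\[
\Xi=\sum_{i=0}^k(-1)^{k-i}\binom ki\frac{G_s^i\,(G'_t)^{k-i}}{(s)_i(t)_{k-i}}.
\]
Let $\ell_i^s(x)=\sum_j(-1)^{i-j}\binom ijx^j/(s)_j$. This is $(-1)^ii!/(s)_i$ times the Laguerre polynomial $L_i^{(s-1)}$. Hence the $\ell_i^s(G_s)$ are orthogonal, with second moments $i!/(s)_i$ \citep[Section 5.1]{szego}. Apply the linear map $x^iy^j\mapsto G_s^i(G'_t)^j/\{(s)_i(t)_j\}$ to the identity $(x-y)^k=\{(x-1)-(y-1)\}^k$. It gives
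\[
\Xi=\sum_i(-1)^{k-i}\binom ki\ell_i^s(G_s)\ell_{k-i}^t(G'_t),\qquad
\bE\Xi^2=\sum_i\binom ki^2\frac{i!\,(k-i)!}{(s)_i(t)_{k-i}}\leq k!\Big(\frac1s+\frac1t\Big)^k.
\]
Cauchy--Schwarz completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:lp}}
We condition on the optimal basis, following \citet{dfm}. Replace $\tau$ by $b_j$ in coordinate $j$ of both the constraints and the objective, where $b\in(0,1)^L$. The optimal value is bounded and convex in $b$, hence continuous. So we may take $b$ generic and let it tend to the constant vector $\tau$.

For generic $b$, each vertex $u$ has exactly $D$ coordinates in $(0,1)$. Call their set $S$, and let $g_j$ be the polynomial in $j$ of degree below $D$ that interpolates $W_j$ on $S$. By complementary slackness, $u$ is optimal exactly when $W_j\leq g_j$ wherever $u_j=1$, and $W_j\geq g_j$ wherever $u_j=0$. The optimum is almost surely unique.

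Condition on the optimal vertex and on $(W_j)_{j\in S}$. The other $W_j$ are then uniform subject to these inequalities. Their means are at most $g_j/2$ when $u_j=1$, and at least $(g_j+1)/2$ when $u_j=0$. In both cases the conditional mean of $(u_j-b_j)W_j$ is at most $(u_j-b_j)(g_j+1-u_j)/2$. For $j\in S$ we have $W_j=g_j\in[0,1]$, and the same bound holds after adding $1/2$. Since $\sum_j(u_j-b_j)g_j=0$, the conditional mean of the objective is at most
\[
\frac12\sum_ju_j(1-u_j)-\frac12\sum_jb_j(1-u_j)+\frac D2.
\]
The first term is at most $D/8$. Since $\sum_ju_j=\sum_jb_j$, the second tends to $-L\tau(1-\tau)/2$, uniformly over feasible $u$. \qed

\subsection{Proof of Lemma \ref{lem:block}}
For $j\leq L$, put $W_j=F_j(V_j)$, $\chi_j=\one\{W_j\leq\tau\}$ and $\delta_j=\|\hat F-F_j\|_\infty$. Define $\Phi(u)=\sum_j(u_j-\chi_j)(W_j-\tau)$. By monotonicity of $\hat u_j$ in $V_j$, the events $\{\hat u_j\geq\omega\}$ and $\{W_j\leq Q_j\}$ agree almost surely. Also, $W_j$ is uniform and independent of $(Q_j,\delta_j)$. With $S=\sum_j\bE(Q_j-\tau)^2$, we obtain
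\[
\bE\Phi(\hat u)=S/2,\qquad\bE\,\delta_j|\hat u_j-\chi_j|=\bE\,\delta_j|Q_j-\tau|\leq\bE\delta_j^2+\tfrac14\bE(Q_j-\tau)^2.
\]
Let $u^*$ minimize $\sum_jW_ju_j$ over $\mU$. The same relations hold for $u^*$, with its own thresholds and their sum $S^*$. On $\mU$,
\[
\Phi(u)=\sum_j(u_j-\tau)W_j-\sum_j(\chi_j-\tau)(W_j-\tau),
\]
and the last sum has mean $-L\tau(1-\tau)/2$. So Lemma \ref{lem:lp} gives $S^*\leq2D$.

Since $\sum_j\hat u_j=\sum_ju_j^*$ and $\hat u$ solves (\ref{eq:lp}),
\[
\Phi(\hat u)-\Phi(u^*)\leq\sum_j\{W_j-\hat F(V_j)\}(\hat u_j-u_j^*)\leq\sum_j\delta_j\big(|\hat u_j-\chi_j|+|u_j^*-\chi_j|\big).
\]
Taking expectations and rearranging gives $S\leq3S^*+8\sum_j\bE\delta_j^2$.

Let $\bar F=L^{-1}\sum_{i>L}F_i$. Symmetrization and Doob's $L^2$ inequality for a simple random walk give $\bE\|\hat F-\bar F\|_\infty^2\leq16/L$. Hence $\bE\delta_j^2\leq32/L+(2/L)\sum_{i>L}\|F_j-F_i\|_\infty^2$. The claim follows because $6D+256\leq262D$. \qed

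\subsection{Proof of Lemma \ref{lem:peak}}
With $x=(s-r)/N$, put $q_s=\sin(k\arcsin x)/(kx)$. As $k$ is odd, this is a polynomial in $s$ of degree $k-1$, and $q_r=1$. Also $|q_s|\leq\min\{1,N/(k|s-r|)\}$, so $\|q\|^2\leq1+4N/k\leq5N/k$.

Define $(\mathsf B\phi)_s=\bE\phi(U_{(s)})$, and give $\real^N$ the inner product $N^{-1}\sum_sq_sq'_s$. The adjoint is $(\mathsf B^*q)(u)=\bE q_{1+\operatorname{Bin}(N-1,u)}$. The map $\mathsf B$ sends $u^j$ to $(s)_j/(N+1)_j$, so $q=\mathsf B\phi_0$ for a polynomial $\phi_0$ of degree below $k$. The map $\mathsf B^*$ sends a monic polynomial of degree $j$ to a polynomial of degree $j$ with leading coefficient $(N-1)\cdots(N-j)$.

Thus the self-adjoint operator $\mathsf B^*\mathsf B$ is triangular on the polynomials of degree below $k$, with eigenvalues
\[
\prod_{i=1}^j\frac{N-i}{N+i}\geq\exp\Big(-\sum_{i<k}\frac{4i}N\Big)\geq e^{-2k^2/N},\qquad0\leq j<k.
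\]
These are the known eigenvalues of the Bernstein--Durrmeyer operator \citep{derr}. It follows that $\|q\|^2/N\geq e^{-2k^2/N}\|\phi_0\|_2^2$. Finally, expansion in Legendre polynomials gives $\|\phi_0\|_\infty^2\leq\sum_{j<k}(2j+1)\|\phi_0\|_2^2=k^2\|\phi_0\|_2^2$. \qed

\end{document}
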